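# A short proof of the classification of KPP–bistable propagation with advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Zhang and Zhang classified the long-time behaviour of $u_t=u_{xx}+cu_x+f(x,u)$ when $f$ is of KPP type on the left and bistable on the right. We give a short proof of their full theorem, including convergence to fronts and the logarithmic delay. All statements about bistable fronts follow from one barrier computation and one dichotomy for supersolutions on a half-line. The same argument proves extinction in the case that their classification left open.

## 1. The result

Consider
$$u_t=u_{xx}+cu_x+f(x,u),\qquad t>0,\ x\in\mathbb R, \tag{1}$$
with a continuous, compactly supported datum $u_0\ge0$, $u_0\not\equiv0$. The hypotheses are those of [LZZ].

* The function $f\in C^2(\mathbb R\times[0,\infty))$ equals $f_m(s)$ for $x\le -L$ and $f_b(s)$ for $x\ge L$. It is nonincreasing in $x$, and strictly decreasing in $x\in[-L,L]$ when $0<s<1$.
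* (KPP) $f_m(0)=f_m(1)=0$, $f_m'(1)<0$, $0<f_m(s)\le f_m'(0)s$ on $(0,1)$, and $f_m<0$ on $(1,\infty)$.
* (Bistable) $f_b$ has simple zeros $0<\theta<1$. It is positive on $(\theta,1)$ and negative on $(0,\theta)\cup(1,\infty)$.

The first item spells out the word "decreasing" in [LZZ], which cannot be strict at $s=0,1$. Some strictness is necessary. If $f_m=f_b$ near $1$ and $c=c_b$, then far translates of the front $\phi$ below are stationary solutions, and (d) fails.

Put $\lambda=\sqrt{f_m'(0)}$ and $c_m=2\lambda$. Let $(\phi,c_b)$ be the bistable front [AW, FM]:
$$\phi''+c_b\phi'+f_b(\phi)=0,\quad \phi'<0,\quad \phi(-\infty)=1,\quad\phi(0)=\theta,\quad \phi(+\infty)=0.$$
It satisfies $\phi'(\pm\infty)=0$ and $\phi(z)=O(e^{-\alpha z})$ as $z\to+\infty$, where $2\alpha=c_b+\sqrt{c_b^2-4f_b'(0)}$.

We also use the moving frame $y=x+ct$, $v(t,y)=u(t,x)$, in which $v_t=v_{yy}+f(y-ct,v)$.

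**Theorem.** *We have $c_b<c_m$. The following hold as $t\to\infty$, for every small $\varepsilon>0$.*

**(a) KPP spreading.** *For every $c$, $v\to0$ uniformly on $|y|\ge(c_m+\varepsilon)t$. If $c\ge c_m$, then $v\to1$ uniformly on $|y|\le(c_m-\varepsilon)t$. If $|c|<c_m$, then*
$$\lim_{X\to-\infty}\ \limsup_{t\to\infty}\ \sup_{-(c_m+c-\varepsilon)t\le x\le X}|u(t,x)-1|=0.$$

**(b) Logarithmic delay.** *If $c>-c_m$ and $0<\rho<1$, then*
$$\inf\{x:u(t,x)=\rho\}=-(c_m+c)t+\frac3{2\lambda}\ln t+O(1).$$

**(c) Blocking.** *Let $|c|<c_m$ and $c>c_b$. Then $u(t,x)\to0$ as $x\to+\infty$, uniformly in $t\ge0$. There is a unique positive stationary solution $U$ with $U(-\infty)=1$ and $U(+\infty)=0$. It satisfies $U'<0$, and $u\to U$ locally uniformly.*

**(d) Invasion.** *Let $-c_m<c\le c_b$. For every $X$, $u\to1$ uniformly on $-(c_m+c-\varepsilon)t\le x\le X$. If $c<c_b$, there is $a$ such that $u-\phi(x-(c_b-c)t-a)\to0$ uniformly on $x\ge0$. If $c=c_b$, then $u\to0$ uniformly on $x\ge\varepsilon t$.*

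**(e) Two fronts.** *Let $c\le-c_m$, $c_b>0$ and $\eta>0$. There is $L^*$ with the following property. If $u_0\ge\theta+\eta$ on an interval of length $L^*$, then for some $a_\pm$,*
$$v-\phi(\pm y-c_bt-a_\pm)\to0\quad\text{uniformly on }\pm y\ge0.$$

**(f) Extinction.** *Let $c\le-c_m$. Suppose that $c_b\le0$, or that $\operatorname{supp}u_0\subset[L,\infty)$ and $\max u_0<\theta$. Then $u\to0$ uniformly on $\mathbb R$.*

In (e), the dividing point $y=0$ can be replaced by any other, since both fronts tend to $1$ on bounded sets.

### Previous work

Except for the case $c_b=0$ of (f), this is the main theorem of Liang, Zhang and Zhang [LZZ, Theorem 1.1], in the detailed form of their Theorems 2.1–2.7. Their proof is the only one I know. It develops the two-patch analysis of Hamel, Lutscher and Zhang [HLZ]. Later related work treats other models: shifting KPP environments [LW] and periodic KPP–bistable patches [GHZZ].

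The proof in [LZZ] uses ten barrier and stability lemmas for the bistable fronts, and two propositions on stationary solutions. It imports a spreading theorem for shifting environments [FPZ], the Fife–McLeod convergence theorem [FM], and the Berestycki–Hamel Liouville theorem [BH]. For (b), it quotes Bramson's theorem for one inequality and redoes the analysis of [HNRR] for the other.

### What is new

1. One dichotomy (Proposition 3), applied to $u$ and to $1-u$, gives all the front limits and both critical cases, $c=c_b$ and $c_b=0$. No convergence or Liouville theorem for bistable fronts is quoted, and no result on shifting environments.
2. Both inequalities in (b) follow by direct comparison with homogeneous solutions.
3. One sliding argument gives existence, uniqueness and attractivity of $U$ together.
4. Extinction holds when $c_b=0$ and $c\le-c_m$. This answers the question in the remark after [LZZ, Theorem 1.1].

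The underlying techniques are classical. The barriers are those of Fife and McLeod, with the spatial correction used in [HLZ]. The improvement step in Proposition 3 is a one-sided form of Chen's squeezing argument [C]. Sliding is due to Berestycki and Nirenberg [BN], and compactly supported subsolutions go back to [AW]. Lowering the positive zero of a KPP nonlinearity appears in [HNRR].

We use the comparison principle, the strong maximum principle and parabolic estimates freely. The only further input is Bramson's theorem for the homogeneous equation, which [LZZ] also quotes. It is needed only for (b).

**Bramson's theorem** ([B]; [HNRR, Theorem 1.1], after rescaling). *Let $g\in C^2[0,N]$ satisfy $g(0)=g(N)=0$, $g'(0)=\lambda^2$, $g'(N)<0$, and $0<g(s)\le\lambda^2s$ on $(0,N)$. Let $w_t=w_{yy}+g(w)$, with a nonzero, compactly supported datum taking values in $[0,N]$. Then, for $0<\rho<N$,*
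$$\inf\{y:w(t,y)=\rho\}=-c_mt+\frac3{2\lambda}\ln t+O(1).$$

Below, $o(1)$ denotes a function of $t$ alone that tends to $0$. We extend $f_b$ to $s<0$ by $f_b'(0)s$.

## 2. Basic bounds and the KPP statements

Let $M=\max(1,\max u_0)$. Since $f_b\le f\le f_m$, comparison with the ODE $s'=f_m(s)$ gives
$$0<u\le M\quad(t>0),\qquad u\le1+o(1). \tag{2}$$

The heat kernel $G_t$ satisfies $e^{\lambda^2t}G_t(z)=e^{\lambda(c_mt-z)}G_t(z-c_mt)$. Since $f\le\lambda^2s$,
$$v\le e^{\lambda^2t}G_t*u_0\le e^{\lambda(c_mt-y)}\|G_t*(e^{\lambda\,\cdot}u_0)\|_\infty .$$
Together with the reflected bound, this gives
$$v(t,y)\le C(1+t)^{-1/2}e^{\lambda(c_mt-|y|)}. \tag{3}$$

To see that $c_b<c_m$, note that $\chi=e^{c_bz/2}\phi$ solves $\chi''=(c_b^2/4-f_b(\phi)/\phi)\chi$. If $c_b\ge c_m$, then $\chi$ is positive, convex and vanishes at $\pm\infty$, which is impossible.

**Lemma 1.** *Let $g\in C^1$ have exactly one zero $s_0$ in a compact interval $J$, with $g'(s_0)<0$. Suppose that $v_t=v_{yy}+g(v)$ and $v\in J$ in a region $t\ge T$, $\ell(t)\le y\le r(t)$. Here $\ell$ and $r$ are affine, and $r\equiv+\infty$ is allowed. Then there are $C,k,\mu>0$ such that, in this region,*
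$$|v-s_0|\le C\big(e^{-kt}+e^{-\mu(y-\ell(t))}+e^{-\mu(r(t)-y)}\big).$$

*Proof.* Write $g(v)=-b(t,y)(v-s_0)$, with $b$ bounded and $b\ge k>0$. For small $\mu$, the right side is a supersolution of $d_t=d_{yy}-bd$. For large $C$, it dominates $\pm(v-s_0)$ on the parabolic boundary. ∎

**Proof of (a).** The first claim follows from (3). For the others, let $-c_m<\sigma_1<\sigma_2<c_m$ with $\sigma_2\le c$. Choose $R$ so that $\sigma_i^2/4+(\pi/2R)^2<\lambda^2$ for $i=1,2$. Consider
$$b_i=\beta e^{-\sigma_iz/2}\cos\frac{\pi z}{2R},\qquad z=y-\sigma_it+L+R\in[-R,R].$$
These functions live in the KPP region $y\le ct-L$. For small $\beta\in(0,1)$ they lie below $v$ at $t=1$, and
$$(\partial_t-\partial_y^2)b_i=\big(\sigma_i^2/4+(\pi/2R)^2\big)b_i\le f_m(b_i).$$
Hence $v\ge\beta$ on the two lines $y=\sigma_it-L-R$, $t\ge1$.

Decrease $\beta$ so that $v(1,\cdot)\ge\beta$ between the lines. The constant $\beta$ is a subsolution there, so $v\ge\beta$ between the lines for all $t\ge1$. Lemma 1 with $J=[\beta,M]$ gives
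$$|v-1|\le C\big(e^{-kt}+e^{-\mu(y-\sigma_1t)}+e^{-\mu(\sigma_2t-y)}\big). \tag{4}$$
After increasing $C$, this holds everywhere, because $v$ is bounded. To finish, take $\sigma_1=-c_m+\varepsilon/2$. Take $\sigma_2=c_m-\varepsilon/2$ if $c\ge c_m$, and $\sigma_2=c$ if $|c|<c_m$. ∎

**Proof of (b).** Fix $N\in(\rho,1)$ and $\sigma\in(-c_m,\min(c,c_m))$. By (4), there is $T$ such that $v(t,\sigma t)\ge N$ and $\sigma t\le ct-L$ for $t\ge T$. Bramson's theorem applies to both
$$g_-(s)=f_m(s)(1-s/N)\ \text{ on }[0,N],\qquad g_+(s)=\lambda^2s\big(1-(s-M)_+^3\big)\ \text{ on }[0,M+1].$$

Let $w_+$ solve the $g_+$ equation with datum $u_0$. Since $f\le g_+$ on $[0,M]$, we have $v\le w_+$.

Let $w_-$ solve the $g_-$ equation from time $T$, with a nonzero, compactly supported datum between $0$ and $\min(N,v(T,\cdot))$. We have $g_-\le f_m$, and $w_-\le N\le v$ on the line $y=\sigma t$. Hence $w_-\le v$ for $y\le\sigma t$, $t\ge T$.

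The leftmost points where $w_+=\rho$ and $w_-=\rho$ are both $-c_mt+\frac3{2\lambda}\ln t+O(1)$. They eventually lie in $y<\sigma t$, so the leftmost point where $v=\rho$ lies between them. ∎

## 3. A dichotomy on the half-line

In this section $(g,\psi,c_g)$ is either $(f_b,\phi,c_b)$ or its mirror image
$$g(s)=-f_b(1-s),\qquad \psi(z)=1-\phi(-z),\qquad c_g=-c_b. \tag{5}$$
In both cases $g'(0)<0$, $g'(1)<0$, and $\psi$ is a decreasing front from $1$ to $0$ with speed $c_g$. For $\gamma\in\mathbb R$ put
$$\mathcal Nw=w_t-w_{xx}-(c_g-\gamma)w_x-g(w),$$
so that $\mathcal N[\psi(x-\gamma t)]=0$.

**Lemma 2 (barriers).** *There are $\delta,k,\mu,K>0$ with the following property. Let $0<\varepsilon\le\delta$ and $q(t,x)=\varepsilon(e^{-kt}+e^{-\mu x})$. If $\pm(\xi'(t)-\gamma)\ge Kq(t,\xi(t))$, then*
$$\pm\mathcal N\big[\psi(x-\xi(t))\pm q\big]\ge0\qquad(t,x\ge0).$$

*Proof.* Choose $\delta,k$ so that $g'\le-k$ within distance $3\delta$ of $\{0,1\}$. Choose $R$ so that $\psi(z)$ is within $\delta$ of $\{0,1\}$ for $|z|\ge R$. Choose $\mu$ with $\mu^2+|c_g-\gamma|\mu\le k$, so that $q_t-q_{xx}-(c_g-\gamma)q_x\ge-kq$.

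Put $z=x-\xi(t)$. By the mean value theorem, for some $s$ with $|s-\psi(z)|\le2\delta$,
$$\pm\mathcal N[\psi\pm q]\ \ge\ \pm(\xi'-\gamma)|\psi'(z)|-(k+g'(s))\,q(t,x).$$
For $|z|\ge R$ we have $k+g'(s)\le0$. For $|z|\le R$, $|\psi'(z)|$ is bounded below and $q(t,x)\le e^{\mu R}q(t,\xi(t))$. So a large $K$ works. ∎

When $\gamma>0$, put $\kappa=\min(k,\mu\gamma)$ and $B=2K/\kappa$. For $p\ge B\delta$ and $0<\varepsilon\le\delta$, the function
$$S(t,x)=\psi(x-\xi(t))-q(t,x),\qquad \xi(t)=p+\gamma t-B\varepsilon(1-e^{-\kappa t}), \tag{6}$$
is a subsolution. Indeed $\xi\ge\gamma t$, so $Kq(t,\xi)\le2K\varepsilon e^{-\kappa t}=\gamma-\xi'$.

**Proposition 3 (dichotomy).** *Let $\gamma>0$ and $\mathcal Nw\ge0$ for $t\ge1$, $x\ge0$, with $w,w_t,w_x,w_{xx}$ bounded and uniformly continuous. Assume that $w\ge-o(1)$, and that $w\to1$ locally uniformly on $[0,\infty)$. Call $a\in\mathbb R$* admissible *if*
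$$w(t,x)\ge\psi(x-\gamma t-a)-o(1)\qquad(x\ge0).$$
*Then admissible numbers exist, and one of the following holds.*

1. *Every real number is admissible.*
2. *There is a largest admissible number $a^*$, and $w(t,\gamma t+z)\to\psi(z-a^*)$ locally uniformly in $z$.*

*If moreover $w\le\psi(x-\gamma t-A)+o(1)$ for some $A$, then alternative 2 holds and $w-\psi(x-\gamma t-a^*)\to0$ uniformly on $x\ge0$.*

In our applications, the regularity assumption holds by parabolic estimates.

*Proof.* **Step 1: an error $\varepsilon$ costs a shift $B\varepsilon$.** Suppose that $0<\varepsilon\le\delta$, $p\ge B\delta$, and
$$w(T,x)\ge\psi(x-p)-\varepsilon\quad(x\ge0),\qquad w(t,0)\ge1-\varepsilon\quad(t\ge T). \tag{7}$$
Comparison with (6) gives
$$w(T+t,x)\ge\psi(x-\gamma t-p+B\varepsilon)-\varepsilon e^{-kt}-\varepsilon e^{-\mu x}.$$
The last term is small for large $x$, and $w\to1$ for bounded $x$. Hence $p-\gamma T-B\varepsilon$ is admissible.

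For $\varepsilon=\delta$ and $p=B\delta$, the function $\psi(x-p)-\delta$ is below $1-\delta$ everywhere and below $-\delta/2$ for large $x$. So (7) holds for large $T$, and admissible numbers exist.

**Step 2: the best lower bound is the limit.** Suppose alternative 1 fails. The admissible numbers form a half-line with finite supremum $a^*$. This supremum is admissible because $\psi$ is uniformly continuous. Put $\Psi=\psi(\cdot-a^*)$.

Let $t_n\to\infty$. Along a subsequence, $w(t_n+t,\gamma(t_n+t)+z)$ converges locally uniformly, with its derivatives, to a function $W\ge\Psi$ on $\mathbb R^2$. It satisfies $W_t\ge W_{zz}+c_gW_z+g(W)$. We must show that $W(0,\cdot)=\Psi$. If not, then $W(0,\cdot)>\Psi$ everywhere, by the strong maximum principle.

Choose $R$ with $|\Psi'|\le1/(4B)$ on $|z|\ge R-1$. Then choose $h\in(0,1)$ so small that $\varepsilon:=h/(2B)\le\delta$ and
$$W(0,z)\ge\Psi(z-h)\qquad(|z|\le R).$$
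The choice of $R$ gives
$$\Psi(z)\ge\Psi(z-h)-\varepsilon/2\qquad(|z|\ge R).$$
Use convergence to $W$ on $|z|\le R$, and admissibility of $a^*$ on $|z|\ge R$. For large $n$ we obtain (7) with $T=t_n$ and $p=\gamma t_n+a^*+h$. By Step 1, the number $a^*+h-B\varepsilon=a^*+h/2$ is admissible, a contradiction.

**Step 3: uniformity.** Under the extra upper bound, admissible numbers are at most $A$, so alternative 2 holds. The convergence is uniform because the two bounds $\psi(z-a^*)$ and $\psi(z-A)$ have the same limits as $z\to\pm\infty$. ∎

## 4. The bistable statements

**Lemma 4 (upper bounds).**

*(i) If $\sigma\ge c_b$ and $\sigma>c$, then $v\le\phi(y-\sigma t-A)+o(1)$ on $\mathbb R$, for some $A$.*

*(ii) If $c>c_b$, then $u(t,x)\to0$ as $x\to+\infty$, uniformly in $t\ge0$.*

*Proof.* Use Lemma 2 with $g=f_b$, $\gamma=c_b-c$, $\varepsilon=\delta$ and
$$\xi(t)=p+\nu t+\frac{2K\delta}{\kappa}(1-e^{-\kappa t}),\qquad p\ge0.$$
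In case (i), take $\nu=\sigma-c$ and $\kappa=\min(k,\mu\nu)$, noting that $\nu>0$ and $\nu\ge\gamma$. In case (ii), take $\nu=0$, $\kappa=k$, and $p$ so large that $K\delta e^{-\mu p}\le-\gamma$. In both cases $\xi'-\gamma\ge Kq(t,\xi)$.

Fix $T$ with $u\le1+\delta/2$ for $t\ge T$. Since $u(T,+\infty)=0$, for large $p$ the inequality
$$u(T+t,L+x)\le\phi(x-\xi(t))+\delta e^{-kt}+\delta e^{-\mu x}$$
holds on the boundary of the quadrant $t,x\ge0$. By comparison it holds throughout the quadrant.

In case (i), this gives the claim up to an error that is small for large $x$. On each half-line $x\le X$ the claim follows from (2), because there the front tends to $1$.

In case (ii), it shows that $u$ is small when $t$ and $x$ are both large. Bounded times are covered by (3). ∎

### Proof of (d)

Let $\sigma=-c_m+\varepsilon<c$ and $w(t,x)=v(t,\sigma t+x)$. By (4), $w\to1$ locally uniformly. Since $f\ge f_b$, Proposition 3 applies with $g=f_b$ and $\gamma=c_b-\sigma>0$.

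If $c<c_b$, Lemma 4(i) with speed $c_b$ supplies the extra upper bound. Thus $v-\phi(y-c_bt-a^*)\to0$ uniformly on $y\ge\sigma t$, which gives both claims.

If $c=c_b$, alternative 2 would say that $u\to\phi(\cdot-a^*)$ locally uniformly. This limit would be a stationary solution of (1), so $f(x,\phi(x-a^*))=f_b(\phi(x-a^*))$ for all $x$. That is false at $x=-L$. Hence, for every $a$,
$$u\ge\phi(x-a)-o(1)\qquad\text{on }x\ge(\sigma-c)t.$$
With (2), this gives the convergence to $1$. Lemma 4(i) with speed $c+\varepsilon/2$ gives $u\to0$ uniformly on $x\ge\varepsilon t$. ∎

### The rear of the solution when $c\le-c_m$

In this case (3) gives
$$u(t,x)\le C(1+t)^{-1/2}e^{\lambda x}. \tag{8}$$
By (2) and (8), Proposition 3 applies to $\widetilde w(t,x)=1-u(t,L+x)$, with the mirror data (5) and $\gamma=-c_b-c\ge c_m-c_b>0$. Each number $a$ that is admissible for $\widetilde w$ gives
$$v(t,y)\le\phi(-y-c_bt+L+a)+o(1)\qquad(y\in\mathbb R). \tag{9}$$
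For $y\ge ct+L$ this is the definition of admissibility, and for $y\le ct+L$ it follows from (8).

### Proof of (f)

Let $c_b\le0$. Lemma 4(i) with $\sigma=0$ gives
$$v\le\phi(y-A)+o(1). \tag{10}$$
So it suffices to show that $v\to0$ uniformly on each half-line $y\le Y$.

If $c_b<0$, this follows from (9) with any one admissible $a$. If $c_b=0$, alternative 2 for $\widetilde w$ would say that $v(t,y)\to\phi(L+a^*-y)$, which contradicts (10) for large $y$. Hence (9) holds for every $a$, and we let $a\to+\infty$.

Now let $\operatorname{supp}u_0\subset[L,\infty)$ and $m=\max u_0<\theta$. The function $m\min(1,e^{\lambda(x-L)})$ lies above $u_0$. It is a supersolution of (1), because $2\lambda^2+c\lambda\le0$, $f_b(m)<0$, and its corner is concave. So $u\le m$. Lemma 1 with $J=[0,m]$ gives $u\le C(e^{-kt}+e^{-\mu x})$ for $x\ge L$. Together with (8), this proves extinction. ∎

### Proof of (e)

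We first show that $v\to1$ locally uniformly. Take the subsolution $S$ of (6) with $g=f_b$, $\gamma=c_b$ and $\varepsilon=\delta$. Fix $p$ so large that, for all $t\ge0$,
$$S_x(t,0)=\phi'(-\xi(t))+\delta\mu>0,\qquad S\ge1-3\delta\quad\text{on }0\le x\le c_bt.$$
Then $S(t,|y|)$ has a convex corner at $0$, so it is a subsolution of $w_t=w_{yy}+f_b(w)$ on $\mathbb R$. At $t=0$ it is below $1-\delta$, and it is negative outside a bounded interval.

The solution of $s'=f_b(s)$, $s(0)=\theta+\eta$, exceeds $1-\delta$ at some time $T>0$. Let $w$ solve $w_t=w_{yy}+f_b(w)$ with datum $(\theta+\eta)\mathbf 1_{[-L^*/2,L^*/2]}$. As $L^*\to\infty$, $w(T,\cdot)\to s(T)$ locally uniformly. So we can fix $L^*$, depending only on $\eta$ and $f_b$, such that $w(T,y)\ge S(0,|y|)$.

Let $y_0$ be the centre of the interval on which $u_0\ge\theta+\eta$. Since $f\ge f_b$,
$$v(T+t,y_0+y)\ge w(T+t,y)\ge S(t,|y|)\ge1-3\delta\qquad(|y|\le c_bt).$$
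This cone eventually lies in the bistable region, because $c<-c_b$. By the choice of $\delta$, the only zero of $f_b$ in $[1-3\delta,M]$ is $1$. Lemma 1 now gives $v\to1$ locally uniformly.

Finally, apply Proposition 3 to the two functions $v(t,\pm y)$, $y\ge0$, with $g=f_b$ and $\gamma=c_b$. The extra upper bounds are Lemma 4(i) with $\sigma=c_b$ on the right, and (9) on the left. ∎

### Proof of (c)

Blocking is Lemma 4(ii).

Let $\Omega$ be the set of locally uniform limits of $u(t_n+\cdot,\cdot)$ with $t_n\to\infty$. By parabolic estimates, $\Omega$ is a nonempty compact set of solutions of (1) on $\mathbb R^2$, invariant under time shifts. By (a) and blocking, its elements tend to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly over $t$ and $\Omega$. By (2) and the strong maximum principle, they take values in $(0,1)$.

Any positive stationary solution $V$ with the same limits satisfies $V\le1$, because $f<0$ for $s>1$. So adjoining $V$ to $\Omega$ preserves all these properties. We show that any set $\Omega$ with these properties consists of one stationary solution. This proves existence, convergence and uniqueness together.

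Put
$$P(x)=\max_{w\in\Omega}w(0,x),\qquad Q(x)=\min_{w\in\Omega}w(0,x).$$
These functions are continuous, take values in $(0,1)$, and have limits $1$ at $-\infty$ and $0$ at $+\infty$. Choose $\beta>0$ with $f_b'<0$ on $[0,\beta]$ and $f_m'<0$ on $[1-\beta,1]$. Choose $R\ge L$ with $Q\ge1-\beta$ on $(-\infty,-R]$ and $P\le\beta$ on $[R,\infty)$. For $h\ge0$ let
$$D_h(x)=P(x+h)-Q(x),\qquad m(h)=\max_{[-R,R]}D_h.$$

Given $h$ and $x_0$, pick $w_1,w_2\in\Omega$ with $w_1(0,x_0+h)=P(x_0+h)$ and $w_2(0,x_0)=Q(x_0)$. Put $d(t,x)=w_1(t,x+h)-w_2(t,x)$. Then $d\le D_h$ on $\mathbb R^2$, with equality at $(0,x_0)$, and
$$d_t-d_{xx}-cd_x=f(x+h,w_2+d)-f(x,w_2)\le f(x,w_2+d)-f(x,w_2). \tag{11}$$

*Claim 1: if $m(h)\le0$, then $D_h\le0$ on $\mathbb R$.* Otherwise $D_h$ has a positive maximum at some $x_0$ with $|x_0|>R$. Then $d$ has a global maximum at $(0,x_0)$, so the left side of (11) is nonnegative there. But the values $w_2<w_2+d$ both lie in $[1-\beta,1]$ if $x_0<-R$, and both lie in $[0,\beta]$ if $x_0>R$. So the right side is negative, a contradiction.

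*Claim 2: if $h>0$, then $m(h)\ne0$.* Otherwise choose $x_0$ with $D_h(x_0)=0$. By Claim 1, $d\le0$. By (11) and the strong maximum principle, $d=0$ for $t\le0$. Then (11) gives $f(x+h,w_2)=f(x,w_2)$ for $t\le0$, which is false at $x=-L$.

The function $m$ is continuous, and it is negative for large $h$. By Claim 2, $m\le0$ on $[0,\infty)$. By Claim 1, $P(\cdot+h)\le Q$ for every $h\ge0$. Taking $h=0$ gives $P=Q=:U$, so $\Omega=\{U\}$. Taking $h>0$ gives $U'\le0$. Finally,
$$(U')''+c(U')'+f_s(x,U)U'=-f_x(x,U)\ge0,$$
so $U'<0$ by the strong maximum principle. This completes the proof of the theorem. ∎
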